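\documentclass[10pt,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}
\title{Universal optimal waveform of strongly driven overdamped ratchets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of ratchet universality asserts that a biharmonic force transports an overdamped particle best when its amplitudes are in the ratio $2:1$ and its relative phase is $\pi/2$ or $3\pi/2$, with a shift of the ratio due to noise. Here we solve the optimization problem rigorously in the limit of large amplitude $\gamma$, for any number $N\geq2$ of harmonics. The optimal force converges to a multiple of $\sin(\omega t)[1-\cos(\omega t)]^{N-1}$ for every smooth periodic substrate, positive temperature, frequency, and normalization of the force, and the maximal current scales as $\gamma^{-1/N}$. For $N=2$ this proves the ratio $2:1$, with no thermal shift, but the optimal phase tends to $0$ or $\pi$. At fixed phase we find the limiting optimal ratio and current in closed form; at $\pi/2$ the ratio is $1:1$. For the sinusoidal substrate the same limiting waveform is also optimal without noise.
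\end{abstract}

\maketitle

The Reply by Mart\'{\i}nez and Chac\'{o}n [1] to the Comment by Quintero \textit{et al}.~[2] on their article [3] concerns the force that maximizes the directed ratchet transport of a Brownian particle. We study this question for the model
\begin{equation}
\dot{x}=f(x)+\sqrt{\sigma}\,\xi(t)+\gamma F(\omega t), \tag{1}
\end{equation}
where $f(x)=\sum_{k\neq0}f_{k}e^{ikx}\not\equiv0$ is the force of a smooth $2\pi$-periodic potential, $\xi$ is a standard Gaussian white noise, and $\sigma$ is proportional to the temperature. The waveform $F$ belongs to the space $\mathcal{T}_{N}$ of real, zero-mean trigonometric polynomials of degree at most $N$, with $N\geq2$. We maximize the modulus of the average velocity $v=\lim_{t\to\infty}\langle x(t)\rangle/t$ subject to $\|F\|=1$. Here $\|\cdot\|$ is any norm invariant under time shifts, such as the peak or the rms value. Since $v$ is continuous in $F$, maximizers exist. References [1--3] treat $f=-\sin x$ and
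\begin{equation}
F(\theta)=\eta\sin\theta+\alpha(1-\eta)\sin(2\theta+\varphi), \tag{2}
\end{equation}
with $\eta\in[0,1]$ and $\alpha>0$. Up to time shifts, Eq.~(2) is the unit sphere of $\mathcal{T}_{2}$ for the norm $a+b/\alpha$, where $a$ and $b$ are the amplitudes of the two harmonics.

The theory of ratchet universality (RU) [4] predicts, from a measure of symmetry breaking, the optimum $\eta=2\alpha/(1+2\alpha)$, $\varphi\in\{\pi/2,3\pi/2\}$. References [1,3] hold these phases to be universal, and attribute the observed shortfall $\Delta\eta(\alpha)$ of the optimal $\eta$ to noise. The theory has since been extended to a dichotomous waveform [5] and applied to tunnel junctions [6]. On the other side, weak forces give $v\propto\gamma^{3}\eta^{2}(1-\eta)$, and the simulations of Ref.~[2] show an optimum that moves with $\gamma$. Symmetries fix the form of $v$ at all amplitudes, but leave undetermined the coefficients that locate its maximum [7]. The adiabatic problem with a bound on the force and no bound on the number of harmonics was treated in Ref.~[8]. The closest rigorous work we know is that of Klimenko and Romaskevich [9], who derived the large-amplitude Bessel asymptotics of the phase-locking regions of the noiseless equation. To our knowledge, the strong-force optimum of Eq.~(1) has not been determined before.

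We prove three statements. In all of them $\gamma\to\infty$ with the other parameters fixed, and the substrate is not assumed to be weak.

(a) \textit{Let $\sigma>0$, and let}
\begin{align}
F_{N}(\theta)&=c_{N}\sin\theta\,(2-2\cos\theta)^{N-1}\nonumber\\
&\propto\sum_{n=1}^{N}(-1)^{n+1}n\binom{2N}{N-n}\sin n\theta, \tag{3}
\end{align}
\textit{with $c_{N}>0$ fixed by $\|F_{N}\|=1$. Every maximizer of $|v|$ equals $\pm F_{N}+O(\gamma^{-1/N})$ after a time shift, and}
\begin{equation}
\max_{\|F\|=1}|v|\sim\frac{W_{N}}{\pi\omega}\left(\frac{\omega}{c_{N}\gamma}\right)^{1/N}, \tag{4}
\end{equation}
\textit{where $W_{N}\in(0,\infty)$, defined after Eq.~(16), depends only on $f$ and $N$. For the family (2),}
\begin{equation}
\eta_{opt}=\frac{2\alpha}{1+2\alpha}+O(\gamma^{-1/2}),\quad\sin\varphi_{opt}=O(\gamma^{-3/4}). \tag{5}
\end{equation}

(b) \textit{Let $\sigma>0$, and fix $\varphi$ in Eq.~(2) with $\sin\varphi\neq0$. Every maximizer of $|v|$ over $\eta$ equals $\eta_{\varphi}+o(\gamma^{-2/3})$, where}
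\begin{equation}
\eta_{\varphi}=\frac{\alpha r}{1+\alpha r},\quad r=\frac{2}{\left(|\cos\frac{\varphi}{2}|^{2/3}+|\sin\frac{\varphi}{2}|^{2/3}\right)^{3/2}}. \tag{6}
\end{equation}
\textit{With $c_{\varphi}=\eta_{\varphi}\sqrt{3(4-r^{2})}/(2r)$,}
\begin{equation}
\max_{\eta}|v|\sim\frac{2\pi\sum_{k\geq1}k^{1/3}|f_{k}|^{2}}{3^{5/6}\,\Gamma(2/3)^{2}\,\omega}\left(\frac{\omega}{c_{\varphi}\gamma}\right)^{2/3}. \tag{7}
\end{equation}

(c) \textit{Let $\sigma=0$ and $f=-\sin x$. The conclusions of (a) about the maximizers, including Eq.~(5), remain true, and $\gamma^{1/N}\max|v|$ stays between two positive constants.}

Thus the optimal amplitudes tend to the ratios $2:1$ for two harmonics and $5:4:1$ for three. At the phase $\varphi=\pi/2$ used in Ref.~[1] one has $r=1$, so the deviation discussed there has the exact limit
\begin{equation}
\lim_{\gamma\to\infty}\Delta\eta(\alpha)=\frac{\alpha}{(1+\alpha)(1+2\alpha)} \tag{8}
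\end{equation}
at every positive temperature.

The mechanism is simple. A strong force averages the substrate out, except near the instants at which the force vanishes. Near a zero of order $m$, the particle spends a time $\varepsilon\propto\gamma^{-1/(m+1)}$ within one spatial period and gains a mean displacement of order $\varepsilon^{2}$. The best waveform is therefore close to the one with the flattest zero, which is $F_{N}$. The dominance of degenerate stationary points is the principle of catastrophe optics [10], and has been exploited in high-harmonic generation [11]. Drift produced by iterated integrals of oscillating inputs is familiar from averaging theory [12]. What the proof requires is an error bound that is uniform over all waveforms. We give it in steps (i)--(iv), and deduce (a)--(c) in steps (v)--(vii).

We set $\omega=1$. The general case follows on dividing $f$, $\gamma$, and $\sigma$ by $\omega$ and multiplying $v$ by $\omega$. Constants $C$ are independent of $\gamma$.

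(i) \textit{Oscillatory integrals}. Let $G$ be an element of $\mathcal{T}_{N}$ or a real polynomial of degree between $2$ and $2N-1$. Put $\Phi(t)=\int_{0}^{t}G$ and $E_{k}=e^{ik\Phi}$ for integers $k\neq0$. We call an interval $J$, or the whole circle, \textit{$\delta$-admissible} if
\begin{equation}
\int_{J}\min(\delta,1/|G|)\,dt\leq\delta^{2}. \tag{9}
\end{equation}
Note that $\int_{J}\min(\varepsilon,1/|G|)\leq M\varepsilon^{2}$ implies Eq.~(9) with $\delta=\varepsilon\max(M,\sqrt{M})$.

Assume Eq.~(9). The set $S\subset J$ where $|G|\leq1/\delta$ then has measure at most $\delta$. Let $h=1/G$ on $J\setminus S$ and $h=0$ elsewhere. We have $|h|\leq\delta$ and $\|h\|_{1}\leq\delta^{2}$. Also $\operatorname{Var}h\leq C\delta$, because the number of monotone pieces of $G$ is bounded in terms of $N$. For a function $\zeta$ with finite $\|\zeta\|_{BV}=\sup|\zeta|+\operatorname{Var}\zeta$, the product rule gives
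\begin{align}
1_{J}E_{k}\zeta\,dt&=dV+d\mu,\qquad V=h\zeta E_{k}/(ik),\nonumber\\
d\mu&=1_{S}E_{k}\zeta\,dt-E_{k}\,d(h\zeta)/(ik). \tag{10}
\end{align}
The measure $\mu$ has total variation $|\mu|\leq C\delta\|\zeta\|_{BV}$. For functions on $J$, define the norm
\[
[g]=\inf_{g=\tilde{g}+\zeta}\left(\sup|\tilde{g}|+\delta^{-1}\|\tilde{g}\|_{1}+\|\zeta\|_{BV}\right).
\]
Then, uniformly in $k$,
\begin{equation}
\Big|\int_{J}E_{k}g\,dt\Big|\leq C\delta[g],\qquad[R(E_{k}g)]\leq C\delta[g]. \tag{11}
\end{equation}
Here $R$ is either integration from the left end of $J$ or, on the circle, the operator $R_{\kappa}g(t)=\int_{0}^{\infty}e^{-\kappa\tau}g(t+\tau)d\tau$ with any $\kappa\geq\sigma/2>0$.

To see this, absorb $E_{k}\tilde{g}\,dt$ into $d\mu$. The first bound, and the second one for plain integration, can then be read off Eq.~(10). For $R_{\kappa}$, note that $R_{\kappa}(dV)=\kappa R_{\kappa}V-V$, whose supremum and $L^{1}$ norms are at most twice those of $V$. Moreover $\sup|R_{\kappa}\mu|\leq|\mu|/(1-e^{-2\pi\kappa})$ and $\operatorname{Var}R_{\kappa}\mu\leq2|\mu|$. This proves Eq.~(11).

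In particular, the quantities
\begin{equation}
Z_{J}=\int_{J}E_{1}dt,\quad A_{J}=\im\iint\limits_{s<t\text{ in }J}\overline{E_{1}(s)}E_{1}(t)\,ds\,dt \tag{12}
\end{equation}
are $O(\delta)$ and $O(\delta^{2})$, respectively. If $J'$ adjoins $J$ on the right, then
\begin{equation}
A_{J\cup J'}=A_{J}+A_{J'}+\im(\overline{Z_{J}}Z_{J'}). \tag{13}
\end{equation}

To check admissibility we use the standard sublevel estimate [13]: if $|H^{(j)}|\geq1$ on an interval, $j\geq1$, the set where $|H|<u$ has measure at most $C_{j}u^{1/j}$. Suppose that $H$ converges, with all derivatives, on a compact interval, and that the zeros of the limit have order at most $j$. By a finite covering, the measure of $\{|H|<u\}$ is eventually at most $Cu^{\nu}$ for any fixed $0<\nu\leq1/j$. If also $\nu<1$, integration over level sets gives, for all $\varepsilon,\Lambda>0$,
\begin{equation}
\int\min\Big(\varepsilon,\frac{1}{\Lambda|H|}\Big)\leq C\!\int_{0}^{\varepsilon}\!\frac{du}{(\Lambda u)^{\nu}}\leq C\varepsilon(\Lambda\varepsilon)^{-\nu}. \tag{14}
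\end{equation}

(ii) \textit{A uniform formula for the current}. Let $D=\sigma/2>0$ and $G=\gamma F$, and let the circle be $\delta$-admissible. We claim that
\begin{align}
v&=-\frac{1}{\pi}\sum_{k\geq1}k|f_{k}|^{2}\im Q_{k}+O(\delta^{3}),\nonumber\\
Q_{k}&=\int_{-\pi}^{\pi}\overline{E_{k}}\,R_{Dk^{2}}E_{k}\,dt=O(\delta^{2}), \tag{15}
\end{align}
with constants depending only on $f$, $\sigma$, and $N$. The main term has the form known from second-order treatments of harmonic mixing (cf.~Ref.~[14]). Here it is $\delta$, not the barrier height, that controls the remainder.

The variable $y=x-\Phi(t)$ has the drift $\hat{f}(y,t)=f(y+\Phi(t))$. Hence $v=\av{\hat{f}}$, where $\av{\cdot}$ is the average over one period in the time-periodic steady state. Put $u_{0}=y$. Let $\beta_{n}(t)$ be the uniform $y$-average of $\hat{f}\partial_{y}u_{n}$, and let $u_{n+1}$ be the solution, periodic in $y$ and $t$ and of zero $y$-average, of
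\[
(\partial_{t}+D\partial_{y}^{2})u_{n+1}=\beta_{n}-\hat{f}\partial_{y}u_{n}.
\]
The Fokker--Planck equation gives $\av{(\partial_{t}+D\partial_{y}^{2}+\hat{f}\partial_{y})u_{n+1}}=0$, that is, $\av{\hat{f}\partial_{y}u_{n}}=\av{\beta_{n}}+\av{\hat{f}\partial_{y}u_{n+1}}$. Since $\beta_{0}=0$, we obtain the exact identity
\[
v=\av{\beta_{1}}+\av{\beta_{2}}+\av{\hat{f}\partial_{y}u_{3}}.
\]
The Fourier coefficients $g_{n,k}(t)$ of $\partial_{y}u_{n}$ satisfy $g_{n+1,0}=0$ and
\[
g_{n+1,k}=ik\sum_{l\neq0}f_{l}R_{Dk^{2}}(E_{l}\,g_{n,k-l}),\qquad k\neq0.
\]
Since the $f_{l}$ decay rapidly, Eq.~(11) and induction give $\sum_{k}(1+|k|)^{j}[g_{n,k}]\leq C_{n,j}\delta^{n}$ for all $j$. Thus $\sup|\partial_{y}u_{3}|\leq C\delta^{3}$. The time average of $\beta_{2}=\sum_{l}f_{l}E_{l}g_{2,-l}$ is $O(\delta^{3})$, and $Q_{k}=O(\delta^{2})$, again by Eq.~(11). Finally, $\beta_{1}=\sum_{k\neq0}ik|f_{k}|^{2}\overline{E_{k}}R_{Dk^{2}}E_{k}$, which proves Eq.~(15).

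(iii) \textit{Scaling functions}. For a polynomial $G=P$, let $Z(P)$ and $A(P)$ be the quantities (12) on the whole line. The tails $|s|>L$ are $CL^{-1/2}$-admissible for large $L$. By Eq.~(13), the improper integrals therefore converge locally uniformly among polynomials of a given degree. The line itself is $C$-admissible, so $A(kP)$ is bounded uniformly in $k$. Hence $Z$, $A$, and
\begin{equation}
W(P)=\sum_{k\geq1}k|f_{k}|^{2}A(kP) \tag{16}
\end{equation}
are continuous in $P$. We define $W_{N}$ as the supremum of $|W(P)|$ over monic $P$ of degree $2N-1$. Note that $A$ is odd in $P$ and invariant under translations of $s$. Replacing $P(s)$ by $\ell P(\ell s)$, $\ell>0$, divides $Z$ by $\ell$ and $A$ by $\ell^{2}$.

For $P=s^{2}+p$, put $u=t-s$ and $z=(t+s)/2$, so that $\Phi(t)-\Phi(s)=uz^{2}+u^{3}/12+pu$. Integrating over $z$ with a Gaussian convergence factor, and then removing the factor, we find
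\begin{align}
A(s^{2}+p)&=\sqrt{\pi}\int_{0}^{\infty}\sin\Big(\frac{u^{3}}{12}+pu+\frac{\pi}{4}\Big)\frac{du}{\sqrt{u}}\nonumber\\
&=2\pi^{2}\Ai(p)\Bi(p). \tag{17}
\end{align}
The last equality is a known representation of the product of Airy functions [15].

(iv) \textit{The current near a multiple zero}. Let $\gamma\to\infty$ along a sequence, with $F\to F_{\infty}$ and $G=\gamma F$. Assume that $F_{\infty}(t)=ct^{m}+O(t^{m+1})$ with $c\neq0$ and $m\geq2$, and that its other zeros are simple. After a time shift that tends to zero, we may assume $F^{(m-1)}(0)=0$. Define
\begin{align}
\varepsilon&=(|c|\gamma)^{-1/(m+1)},\qquad p_{j}=\gamma\varepsilon^{j+1}F^{(j)}(0)/j!,\nonumber\\
P_{\gamma}(s)&=\sgn(c)s^{m}+\sum_{j=0}^{m-2}p_{j}s^{j}. \tag{18}
\end{align}
Put also $\ell=\varepsilon\max(1,\max_{j}|p_{j}|^{1/(m-j)})$ and $\nu=1/(m-\frac{1}{2})$, so that $m\nu>1$. Then $\ell\to0$ and $|F^{(j)}(0)|\leq C\ell^{m-j}$ for $j<m$. By Taylor's formula there are constants $L_{0}$ and $t_{0}$ such that $|F(t)|\geq|c||t|^{m}/2$ for $L_{0}\ell\leq|t|\leq t_{0}$. Using Eq.~(14) for $|t|\geq t_{0}$, we obtain, for $L\geq L_{0}$,
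\begin{equation}
\int\limits_{L\ell<|t|<\pi}\!\!\min\Big(\varepsilon,\frac{1}{|G|}\Big)\leq C\varepsilon^{2}\Big(\frac{\varepsilon}{L\ell}\Big)^{m-1}\!+C\varepsilon^{1+m\nu}. \tag{19}
\end{equation}

Suppose first that the $p_{j}$ are unbounded. Along a subsequence, $\ell/\varepsilon\to\infty$ and $\ell^{-m}F(\ell s)$ converges to a polynomial of degree $m$. This polynomial has no term $s^{m-1}$ and is not a monomial, so its zeros have order less than $m$. By Eq.~(14) with $\Lambda=\gamma\ell^{m}$, the region $|t|\leq L_{0}\ell$ adds at most $C\varepsilon^{2}(\ell/\varepsilon)^{1-m\nu}$ to the integral (19). Hence the circle is $o(\varepsilon)$-admissible, and $v=o(\varepsilon^{2})$ along this subsequence.

Suppose instead that $P_{\gamma}\to P$. Then $\ell=O(\varepsilon)$, and $\varepsilon G(\varepsilon s)\to P(s)$ locally uniformly. By Eq.~(19) the circle is $C\varepsilon$-admissible. For fixed large $L$, the outer arc $|t|>L\varepsilon$ is eventually $\delta'$-admissible with $\delta'=C\varepsilon L^{-1/2}$. Letting first $\gamma\to\infty$ and then $L\to\infty$ gives
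\begin{align}
Z_{[-\pi,\pi]}/\varepsilon&\to Z(P),\qquad A_{[-\pi,\pi]}/\varepsilon^{2}\to A(P),\nonumber\\
\im Q_{k}/\varepsilon^{2}&\to A(kP). \tag{20}
\end{align}
The first two limits follow from Eqs.~(12) and (13). For the third, write
\[
Q_{k}=\iint K(t-s)\overline{E_{k}(s)}E_{k}(t)\,ds\,dt,
\]
where $K$ is periodic, $K(\tau)=e^{-\kappa\tau}/(1-e^{-2\pi\kappa})$ for $0<\tau<2\pi$, and $\kappa=Dk^{2}$. By the proof of Eq.~(11), the $t$-integral over the outer arc is the sum of a function with $L^{1}$ norm $O(\delta'^{2})$ and one with $BV$ norm $O(\delta')$. By Eq.~(10), its integral against $\overline{E_{k}}$ over any arc is $O(\delta'^{2}+\varepsilon\delta')$. Reversing time gives the same bound when $s$ is in the outer arc and $t$ in the inner one. On the remaining square, $K(\tau)$ equals the unit step function plus a real constant plus $O(L\varepsilon)$. The constant multiplies $|\int E_{k}|^{2}$ and does not contribute to $\im Q_{k}$. The step function yields $A(kP)$ in the limit.

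Dominated convergence in Eq.~(15) now gives
\begin{equation}
v/\varepsilon^{2}\to-W(P)/\pi. \tag{21}
\end{equation}
The temperature has dropped out.

(v) \textit{Proof of} (a). Put $m=2N-1$. If $F\in\mathcal{T}_{N}$ has a zero of order at least $m$ at the origin, then $\int_{0}^{\theta}F$ is a trigonometric polynomial of degree at most $N$ with a zero of order at least $2N$. It is therefore a multiple of $(1-\cos\theta)^{N}$, and $F$ is a multiple of $F_{N}=c_{N}\theta^{m}+\cdots$. It follows that the Taylor coefficients of orders $0,\dots,m$ are linear coordinates on the $2N$-dimensional space $\mathcal{T}_{N}$. The only other zero of $F_{N}$, at $\theta=\pi$, is simple, so step (iv) applies with $\varepsilon=(c_{N}\gamma)^{-1/(2N)}$.

Given $P=s^{m}+\sum_{j\leq m-2}p_{j}s^{j}$, take the waveform whose Taylor polynomial of degree $m$ is $c_{N}\varepsilon^{m}P(\theta/\varepsilon)$, and divide it by its norm, which is $1+O(\varepsilon^{2})$. Then $F\to F_{N}$ and $P_{\gamma}\to P$. Every monic polynomial of degree $m$ is a translate of such a $P$, so Eq.~(21) gives
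\begin{equation}
\liminf_{\gamma\to\infty}\varepsilon^{-2}\max|v|\geq W_{N}/\pi. \tag{22}
\end{equation}

To see that $W_{N}>0$, take $P_{0}=s^{2}(1+s^{m-2})$. Its real zeros are a double zero at $0$ and a simple one at $-1$. The proof of the first two limits (20) applies unchanged to $G=\lambda P_{0}$ as $\lambda\to\infty$, and the tails $|s|>\pi$ are $C\lambda^{-1/2}$-admissible. Hence $\lambda^{2/3}A(\lambda P_{0})\to A(s^{2})$, which is positive by Eq.~(17). For large $\lambda$ we thus have $A(k\lambda P_{0})>0$ for all $k\geq1$, and so $W(\lambda P_{0})>0$. The rescaling of step (iii) makes this polynomial monic.

Now take any sequence of maximizers with $\gamma\to\infty$, and pass to a convergent subsequence. If all zeros of the limit had order less than $m$, Eq.~(14) with $\nu=1/(m-\frac{1}{2})$ would make the circle $o(\varepsilon)$-admissible. Then $v=o(\varepsilon^{2})$, contrary to Eq.~(22). So the limit is a time shift of $\pm F_{N}$. By step (iv), unbounded $p_{j}$ would give the same contradiction. Along a further subsequence $P_{\gamma}$ therefore converges, and Eqs.~(21) and (22) show that $W_{N}$ is finite and that Eq.~(4) holds.

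Boundedness of the $p_{j}$ means that $F^{(j)}(0)=O(\varepsilon^{m-j})$ for $j\leq m-2$, while $F^{(m-1)}(0)=0$. Hence $F$ is within $O(\varepsilon^{2})$ of a multiple of $F_{N}$, and $\|F\|=1$ makes the multiplier $\pm1+O(\varepsilon^{2})$. For $N=2$ this gives $a/b=2+O(\gamma^{-1/2})$. In that case the even part of $F$ is determined by $F(0)=O(\varepsilon^{3})$ and $F''(0)=0$, so it is $O(\varepsilon^{3})$. The phases of both harmonics, and hence $\varphi$, are then within $O(\gamma^{-3/4})$ of multiples of $\pi$. This proves Eq.~(5) and completes (a).

(vi) \textit{Proof of} (b). Put $a=\eta$, $b=\alpha(1-\eta)$, and $\psi=\theta+\varphi/2$. The equations $F=F'=0$ are equivalent to
\[
a\cos(\varphi/2)=-2b\cos^{3}\psi,\quad a\sin(\varphi/2)=2b\sin^{3}\psi,
\]
which describe the astroid familiar from the Stoner--Wohlfarth model. So $F$ has a multiple zero only when $a/b=r$, i.e., $\eta=\eta_{\varphi}$, and it then has exactly one. At this zero, $F=F'=0$ gives $r^{2}(\sin^{2}\theta+\frac{1}{4}\cos^{2}\theta)=1$, whence
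\[
\sin^{2}\theta=\frac{4-r^{2}}{3r^{2}},\quad F''=3a\sin\theta,\quad\partial_{\eta}F=\frac{\sin\theta}{1-\eta}.
\]
These are nonzero, since $r<2$ when $\sin\varphi\neq0$. Step (iv) therefore applies with $m=2$ and $|c|=c_{\varphi}$. Writing $P_{\gamma}=\sgn(c)(s^{2}+p)$, we see that $p$ equals $(\eta-\eta_{\varphi})/\varepsilon^{2}$ times a factor with a nonzero limit as $\eta\to\eta_{\varphi}$. For bounded $p$, Eqs.~(17) and (21) give
\begin{equation}
\frac{v}{\varepsilon^{2}}=-2\pi\sgn(c)\sum_{k\geq1}k^{1/3}|f_{k}|^{2}\,\Pi(k^{2/3}p)+o(1), \tag{23}
\end{equation}
where $\Pi=\Ai\Bi$.

We show that $|\Pi(p)|<\Pi(0)=3^{-5/6}\Gamma(2/3)^{-2}\approx0.218$ for $p\neq0$. For $p\geq0$, rotate the contour through $\pi/6$ in the complex form of Eq.~(17):
\[
\Pi(p)=\int_{0}^{\infty}\frac{e^{-u^{3}/12-pu/2}}{2\pi^{3/2}\sqrt{u}}\sin\Big(\frac{\sqrt{3}}{2}pu+\frac{\pi}{3}\Big)du.
\]
The function $e^{-z/2}\sin(\sqrt{3}z/2+\pi/3)$ has its extrema at $z=2\pi n/\sqrt{3}$, so on $z\geq0$ its modulus is largest only at $z=0$. This settles $p>0$. On $[-1,0]$ both Airy functions are positive, and
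\[
(\ln\Pi)''=2p-(\Ai'/\Ai)^{2}-(\Bi'/\Bi)^{2}<0.
\]
Since $\Pi'(0)=0$, this settles $-1\leq p<0$. For $p<-1$, the bound $\Ai^{2}+\Bi^{2}\leq1/(\pi\sqrt{|p|})$ [16] gives $|\Pi|<1/(2\pi)<\Pi(0)$.

The modulus of the sum in Eq.~(23) is thus largest at $p=0$ only, whatever the substrate. The choice $\eta=\eta_{\varphi}$ attains the right-hand side of Eq.~(7). As in step (v), maximizers must then satisfy $\eta\to\eta_{\varphi}$ with $p$ bounded, since otherwise $v=o(\varepsilon^{2})$ along a subsequence. Equation (23) forces $p\to0$, which proves (b).

(vii) \textit{Proof of} (c). Without noise the particle can lock to the force, and Eq.~(15) no longer applies. We use the known M\"{o}bius structure of this equation (cf.~Ref.~[9]): $\dot{y}=-\sin(y+\Phi)$ is solved by $y=2\arg w$ with $\dot{w}=\overline{E_{1}}\bar{w}/2$. Write $w(\pi)=Xw(-\pi)+Y\bar{w}(-\pi)$. By Eq.~(11), the $n$th term of the Picard series is at most $(C\delta)^{n}$. For small $\delta$, therefore, $X=1+O(\delta^{2})$ and
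\begin{align}
\im X&=-\tfrac{1}{4}A_{[-\pi,\pi]}+O(\delta^{4}),\nonumber\\
Y&=\tfrac{1}{2}\overline{Z_{[-\pi,\pi]}}+O(\delta^{3}). \tag{24}
\end{align}
The displacement in one period, starting from $y$, is $2\arg(X+Ye^{-iy})$. If $|Y|\geq|\im X|$, it vanishes for some $y$, and $v=0$. Otherwise it is $O(\delta^{2})$ for all $y$. In both cases $|v|\leq C\delta^{2}$.

The location of the maximizers in step (v) used only this inequality and a lower bound of order $\varepsilon^{2}$ for $\max|v|$. Bounded $p_{j}$ then give $\delta=O(\varepsilon)$ and the matching upper bound. So only the lower bound remains. We obtain it from a waveform with $Y=0$, for which $v=\arg(X)/\pi$.

Consider $P=\lambda P_{1}+q$, with $P_{1}=s(s^{2}-1)(s^{2}+2N)^{N-2}$, $q$ bounded, and $\lambda\to\infty$. The function $\Psi(s)=\int_{0}^{s}P_{1}$ is even, and $\Psi(1)<0$. Put $\rho_{j}=|2\pi/P_{1}'(j)|^{1/2}$ and $\vartheta=\lambda\Psi(1)+\pi/2$. Note that $\rho_{0}^{2}/\rho_{1}^{2}=2(1+\frac{1}{2N})^{N-2}<4$. Cut $[-L,L]$ at $\pm1/2$ into intervals $J_{j}$ containing $j=-1,0,1$. The stationary phase formula gives $Z_{J_{j}}=\lambda^{-1/2}e^{-i\pi/4}z_{j}+O(1/\lambda)$, with $z_{0}=\rho_{0}$ and $z_{\pm1}=\rho_{1}e^{i(\vartheta\pm q)}$.

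Next we show that $\sum_{j}A_{J_{j}}=O(\lambda^{-3/2})$. For $q=0$ the sum vanishes, by the reflection $s\to-s$. For general $q$, write $e^{iq(s-j)}=1+P_{1}\chi$ on $J_{j}$, with $\chi$ smooth, and put $E=e^{i\lambda\Psi}$ and $T=EP_{1}\chi$. By van der Corput's lemma [13], $E$ times a smooth function has a primitive of size $O(\lambda^{-1/2})$. Integration by parts then shows that $T$ has the primitive $\chi E/(i\lambda)+O(\lambda^{-3/2})$. Let $B(g_{1},g_{2})=\iint_{s<t}\overline{g_{1}(s)}g_{2}(t)$ on $J_{j}$. Then
\begin{align*}
&B(E+T,E+T)-B(E,E)\\
&\quad=B(T,E+T)+B(E,T)\\
&\quad=\frac{i}{\lambda}\int_{J_{j}}\left(\bar{\chi}+P_{1}|\chi|^{2}+\chi\right)ds+O(\lambda^{-3/2}).
\end{align*}
The integrand vanishes because $|1+P_{1}\chi|=1$. So each $A_{J_{j}}$ is independent of $q$ up to $O(\lambda^{-3/2})$, as required.

The tails $|s|>L$ are $C\lambda^{-1/2}L^{-1}$-admissible. Using Eq.~(13), and letting first $\lambda\to\infty$ and then $L\to\infty$, we obtain
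\begin{align}
\lambda^{1/2}e^{i\pi/4}Z(P)&=\rho_{0}+2\rho_{1}e^{i\vartheta}\cos q+o(1),\nonumber\\
\lambda A(P)&=2\rho_{0}\rho_{1}\cos\vartheta\sin q\nonumber\\
&\quad+\rho_{1}^{2}\sin2q+o(1), \tag{25}
\end{align}
uniformly for bounded $q$. At $\cos\vartheta=-1$, $\cos q=\rho_{0}/(2\rho_{1})\in(0,1)$, the first main term has a nondegenerate zero in the $(\vartheta,q)$ plane. The second equals $-\rho_{0}\rho_{1}\sin q\neq0$ there. Fix a small closed disk around one such point with $\lambda$ large. Then $A(P)\neq0$ on the disk, and $Z(P)$ has nonzero winding number on its boundary.

Rescale these polynomials to be monic. They have no term $s^{m-1}$, so step (v) assigns to them normalized waveforms that depend continuously on the point of the disk. The first two limits (20) hold along every convergent sequence of points, and hence uniformly. By Eq.~(24), for all large $\gamma$ the coefficient $Y$ has nonzero winding number on the boundary, so it vanishes somewhere inside. At that point $|v|=\varepsilon^{2}[|A(P)|+o(1)]/(4\pi)$. This is the required lower bound, and (c) is proved.

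Two remarks conclude the paper. First, the results separate the two predictions of RU. The amplitude ratio $2:1$ is universal for strong forces, provided that the phase is optimized too. The phases $\pi/2$ and $3\pi/2$ are not optimal for any sufficiently large $\gamma$ in the model of Refs.~[1--3], with or without noise. Indeed, the RU waveform $\sin\theta\pm\frac{1}{2}\cos2\theta$ has only simple zeros, so Eq.~(9) holds with $\delta^{2}=C\gamma^{-1}\ln\gamma$. Its current is $O(\gamma^{-1}\ln\gamma)$, whereas the best biharmonic force of the same norm gives a current of order $\gamma^{-1/2}$. The optimum lies within $O(\gamma^{-3/4})$ of the phases $0$ and $\pi$, at which the current of that model vanishes by symmetry [2]. The strongest transport thus occurs for a vanishingly small breaking of the symmetry $F(-\theta)=-F(\theta)$, and $F_{N}$ is the limit of the optimal waveforms rather than one of them.

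Second, the results are asymptotic and concern overdamped motion with a fixed number of harmonics. We have not estimated how large $\gamma$ must be, and the bounds in (a) and (b) are not claimed to be uniform as $\sigma\to0$. They do not locate the optimum at the moderate amplitudes $\gamma\leq6$ simulated in Refs.~[1,2]. For $\alpha=2$ and $\varphi=\pi/2$, Eq.~(6) gives $\eta_{\varphi}=2/3$, which happens to equal the weak-force value. This is consistent with the finding of Ref.~[2] that the optimal $\eta$ peaks near $0.75$ at $\gamma\approx2$ and is lower at larger amplitudes.

\begin{thebibliography}{99}
\bibitem{r1} P. J. Mart\'{\i}nez and R. Chac\'{o}n, Reply to ``Comment on `Ratchet universality in the presence of thermal noise'\,'', arXiv:1311.2375.

\bibitem{r2} N. R. Quintero, R. Alvarez-Nodarse, and J. A. Cuesta, Comment on ``Ratchet universality in the presence of thermal noise'', arXiv:1309.1065.

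\bibitem{r3} P. J. Mart\'{\i}nez and R. Chac\'{o}n, Phys. Rev. E \textbf{87}, 062114 (2013); \textbf{88}, 019902(E) (2013).

\bibitem{r4} R. Chac\'{o}n, arXiv:cond-mat/0611630; J. Phys. A \textbf{43}, 322001 (2010).

\bibitem{r5} R. Chac\'{o}n and P. J. Mart\'{\i}nez, arXiv:1901.03119.

\bibitem{r6} P. J. Mart\'{\i}nez and R. Chac\'{o}n, arXiv:2605.22412.

\bibitem{r7} N. R. Quintero, J. A. Cuesta, and R. Alvarez-Nodarse, Phys. Rev. E \textbf{81}, 030102 (2010); J. A. Cuesta, N. R. Quintero, and R. Alvarez-Nodarse, Phys. Rev. X \textbf{3}, 041014 (2013).

\bibitem{r8} S. J. Lade, Optimal driving waveform for overdamped, adiabatic rocking ratchets, arXiv:0804.4314.

\bibitem{r9} A. Klimenko and O. Romaskevich, Asymptotic properties of Arnold tongues and Josephson effect, arXiv:1305.6746.

\bibitem{r10} M. V. Berry and C. Upstill, Prog. Opt. \textbf{18}, 257 (1980).

\bibitem{r11} O. Raz, O. Pedatzur, B. D. Bruner, and N. Dudovich, Nat. Photonics \textbf{6}, 170 (2012).

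\bibitem{r12} J. Kurzweil and J. Jarn\'{\i}k, Results Math. \textbf{14}, 125 (1988).

\bibitem{r13} A. Carbery, M. Christ, and J. Wright, J. Amer. Math. Soc. \textbf{12}, 981 (1999); E. M. Stein, \textit{Harmonic Analysis} (Princeton University Press, Princeton, 1993), Chap.~VIII.

\bibitem{r14} I. Goychuk and P. H\"{a}nggi, Europhys. Lett. \textbf{43}, 503 (1998).

\bibitem{r15} W. H. Reid, Z. Angew. Math. Phys. \textbf{46}, 159 (1995); O. Vall\'{e}e and M. Soares, \textit{Airy Functions and Applications to Physics} (Imperial College Press, London, 2004).

\bibitem{r16} \textit{NIST Digital Library of Mathematical Functions}, Secs.~9.2, 9.8, and 9.9.
\end{thebibliography}

\end{document}
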